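# A one-identity proof of the Weierstrass representation for translating solitons and singular minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez and Martínez-Triviño represented translating solitons and singular minimal surfaces in $\mathbb R^3$ in terms of their Gauss map. We give a short, self-contained proof. The surface equation is a first-order equation for a single null vector. Its two coefficients in a natural basis give the representation formula and the Gauss map equation. The fact that its right-hand side is real gives all the integrability conditions. One computation therefore proves both directions, for all the weights at once.

## 1. The theorem

Fix $k\in\mathbb R$ and put
$$c=\frac{k-1}{2},\qquad \rho(z)=\begin{cases}1,&k=1,\\ cz,&k\ne1,\end{cases}\qquad \Omega=\{(x,y,z):\rho(z)\ne0\}.$$
In both cases $\rho'=c$. A *$k$-surface* is an immersed surface $X$ in $\Omega$ whose mean curvature vector $\mathbf H=\Delta X$ and unit normal $N$ satisfy
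$$\mathbf H=\frac{N_3\,N}{\rho(X_3)}.\tag{1}$$
For $k=1$ these are the translating solitons. For $k\ne1$ they are the $\frac{2}{k-1}$-singular minimal surfaces, in the upper or lower half-space.

All maps are smooth, and $\zeta=u+iv$. The dot product on $\mathbb C^3$ is bilinear, $|\cdot|$ is the Hermitian norm, and $\bar G_\zeta$ means $\partial_\zeta(\bar G)$. For $G\in\mathbb C$ set
$$P=\big(1-G^2,\ i(1+G^2),\ 2G\big),\qquad N=\frac{(-2\operatorname{Re}G,\ -2\operatorname{Im}G,\ 1-|G|^2)}{1+|G|^2}.\tag{2}$$
The unit vector $N$ extends smoothly to $G=\infty$. The *Gauss map equation* is
$$G_{\zeta\bar\zeta}+\frac{2|G|^2\bar G}{1-|G|^4}\,G_\zeta G_{\bar\zeta}+\frac{2kG}{1-|G|^4}\,|G_{\bar\zeta}|^2=0,\tag{3}$$
and the vector to be integrated is
$$\xi=\frac{2\bar G_\zeta}{1-|G|^4}\,P.\tag{4}$$

A map $G:U\to\mathbb C\cup\{\infty\}$ is a *solution* of (3) if the open set $U^*=\{|G|\ne1,\infty\}$ is dense, (3) holds on $U^*$, and $\xi$ extends smoothly to $U$. The last condition is the regularity stated in [MM, Proposition 2.2]. It is automatic when $U^*=U$, and it is necessary in general (Remark 1). A solution is non-holomorphic exactly when $\xi\not\equiv0$.

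**Theorem.** *Let $U\subset\mathbb C$ be a simply connected domain and let $\zeta_0\in U$.*

**(a)** *Let $G$ be a non-holomorphic solution of (3) on $U$, and let $p\in\Omega$. Then*
$$\Gamma=\exp\Big(2c\operatorname{Re}\int_{\zeta_0}^{\zeta}\xi_3\,d\zeta\Big),\qquad X=p+2\rho(p_3)\operatorname{Re}\int_{\zeta_0}^{\zeta}\Gamma\,\xi\,d\zeta\tag{5}$$
*do not depend on the paths of integration, and $\rho(X_3)=\rho(p_3)\Gamma$. Away from the zeros of $\xi$, the map $X$ is a conformally parametrized $k$-surface with unit normal $N$. These zeros, the branch points, are isolated and of finite order.*

**(b)** *Every conformally parametrized $k$-surface $X:U\to\Omega$ that does not lie in a vertical plane arises in this way. Every connected $k$-surface that does not lie in a vertical plane has such a representation near each of its points.*

For $k=1$ and $p=0$, formula (5) reads
$$X=4\operatorname{Re}\int_{\zeta_0}^\zeta\frac{\bar G_\zeta}{1-|G|^4}\big(1-G^2,\ i(1+G^2),\ 2G\big)\,d\zeta .$$
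For $k\ne0,1$ and $p=(0,0,\frac{2k}{k-1})$, it reads
$$X=\Big(4k\operatorname{Re}\int_{\zeta_0}^\zeta\frac{\bar G_\zeta(1-G^2)}{1-|G|^4}\Gamma\,d\zeta,\ \ 4k\operatorname{Re}\int_{\zeta_0}^\zeta\frac{i\bar G_\zeta(1+G^2)}{1-|G|^4}\Gamma\,d\zeta,\ \ \frac{2k}{k-1}\Gamma\Big).$$
These are the formulas of [MM, Theorems 3.2 and 3.3], and $p$ records the constants of integration. Section 4 explains two sign corrections to the statements printed there. The case $k=0$, minimal surfaces in hyperbolic space, is excluded in [MM] but needs no separate treatment here.

## 2. Earlier proofs and what is new

The representation is due to Kokubu [Ko] for $k=0$, to Lee [L, Theorem 4] for $k=1$ when $|G|<1$ and $G_{\bar\zeta}$ has no zeros, and to Martínez and Martínez-Triviño [MM] for general $k\neq0$ (see also [MM2, §6]). I know of three proofs for $k\ne0$.

- Lee specializes a representation of translators in $\mathbb R^4$. He checks integrability one component at a time. He then computes the mean curvature vector and the normal part of the velocity separately and compares them.
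- The proof in [MM] passes to Ilmanen's conformal metric and then to a warped-product model of it. It computes the Christoffel symbols and the harmonic map equations, reduces these to a system in three unknowns, and establishes the integrability of that system. It then transforms back, separately for $k=1$ and $k\ne1$.
- The shortest is that of Martínez, Martínez-Triviño and dos Santos [MMS, §3.1], which also covers more general weights. It quotes Kenmotsu's representation formula and integrability theorem for prescribed mean curvature [Ke], substitutes (1), and eliminates the derivative of the mean curvature. Much of the work is thus inside Kenmotsu's theorems. Their reconstruction formula divides by the mean curvature, which here involves the unknown height and vanishes where $|G|=1$.

**What is new** is the proof. The three-line identity (7) below shows that the surface equation and the Gauss map equation are one vector equation, $(\star)$, in which the position $X$ does not appear. Integrability is read off from $(\star)$, and the mean curvature of the resulting surface needs no further computation. There is no auxiliary metric, harmonic map system, componentwise integrability check, earlier representation theorem, or case distinction in $k$. The identity remains valid where $|G|=1$.

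The ingredients have precedents. The vector $P$ is that of Enneper and Weierstrass. Dividing $X_\zeta$ by the height amounts to Kokubu's use of a left-invariant frame, and the normalization by $\rho$ is visible in the formulas of [MMS]. We use Poincaré's lemma in the same form as Lee. Versions of the second equation in (8) occur in [L] and in [MM, Lemma 2.3], where the similarity principle is also used to isolate zeros.

## 3. Proof

### Step 1. The surface equation

Let $X$ be any conformal immersion into $\Omega$, with unit normal $N$. Write $X_\zeta=\rho\,\xi$, where $\rho=\rho(X_3)$. Since $\rho_{\bar\zeta}=c\rho\,\bar\xi_3$, we have
$$\mathbf H=\frac{2X_{\zeta\bar\zeta}}{|X_\zeta|^2}=\frac{2}{\rho\,|\xi|^2}\big(\xi_{\bar\zeta}+c\,\bar\xi_3\,\xi\big).$$
So $X$ is a $k$-surface if and only if
$$\xi_{\bar\zeta}+c\,\bar\xi_3\,\xi=\tfrac12|\xi|^2N_3\,N.\tag{$\star$}$$

### Step 2. The identity

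Write $s=|G|^2$ and $P'=dP/dG=2(-G,iG,1)$. Directly from (2),
$$P\cdot P=0,\qquad |P|^2=2(1+s)^2,\qquad N=\tfrac12P'-\frac{\bar G}{1+s}\,P.\tag{6}$$
Differentiating the first relation gives $P\cdot P'=0$, so $P\cdot N=0$. The vectors $P$ and $P'$ are linearly independent, because their span contains both the nonzero null vector $P$ and the real unit vector $N$.

Let $G$ and $q$ be arbitrary complex functions, and put $\xi=2qP$. Then $\xi_3=4qG$ and $\frac12|\xi|^2N_3=4(1-s^2)|q|^2$. The three terms of $(\star)$ are therefore
$$\begin{aligned}
\xi_{\bar\zeta}&=2q_{\bar\zeta}\,P+2qG_{\bar\zeta}\,P',\\
c\,\bar\xi_3\,\xi&=4(k-1)\bar G|q|^2\,P,\\
\tfrac12|\xi|^2N_3N&=-4(1-s)\bar G|q|^2\,P+2(1-s^2)|q|^2\,P'.
\end{aligned}$$
Hence
$$\boxed{\ \xi_{\bar\zeta}+c\,\bar\xi_3\xi-\tfrac12|\xi|^2N_3N=2q\big[G_{\bar\zeta}-(1-s^2)\bar q\big]P'+2\big[q_{\bar\zeta}+2(k-s)\bar G|q|^2\big]P.\ }\tag{7}$$
Thus the system
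$$G_{\bar\zeta}=(1-s^2)\,\bar q,\qquad q_{\bar\zeta}+2(k-s)\bar G|q|^2=0\tag{8}$$
implies $(\star)$, and it is equivalent to $(\star)$ wherever $q\ne0$.

Where $s\ne1$, the first equation of (8) says that $\xi$ is given by (4), and the second is then equivalent to (3). Indeed, differentiating the first gives
$$G_{\zeta\bar\zeta}=(1-s^2)\bar q_\zeta-2s\bar q\,(\bar GG_\zeta+G\bar G_\zeta).$$
Since $\bar G_\zeta=(1-s^2)q$, the left side of (3) equals
$$G_{\zeta\bar\zeta}+2s\bar q\,\bar GG_\zeta+2k\bar q\,G\bar G_\zeta=(1-s^2)\big[\bar q_\zeta+2(k-s)G|q|^2\big].$$
The bracket is the conjugate of the left side of the second equation.

### Step 3. From the Gauss map to the surface

Let $G$ be as in (a). By Step 2, equation $(\star)$ and the relations $\xi\cdot\xi=\xi\cdot N=0$ hold on $U^*$. By continuity they hold on $U$.

Recall Poincaré's lemma: if $f_{\bar\zeta}$ is real, then $\operatorname{Re}(f\,d\zeta)$ is closed, so $F=2\operatorname{Re}\int f\,d\zeta$ is well defined on $U$ and $F_\zeta=f$.

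**The right-hand side of $(\star)$ is real.** The third component of $(\star)$ therefore shows that $(\xi_3)_{\bar\zeta}$ is real. So $\Gamma$ is well defined, and $\Gamma_\zeta=c\,\xi_3\Gamma$. Then
$$(\Gamma\xi)_{\bar\zeta}=\Gamma\,(\xi_{\bar\zeta}+c\,\bar\xi_3\xi)$$
is real too. So $X$ is well defined, and $X_\zeta=\rho(p_3)\Gamma\xi$.

The real functions $\rho(X_3)$ and $\rho(p_3)\Gamma$ agree at $\zeta_0$ and have the same $\zeta$-derivative $c\rho(p_3)\Gamma\xi_3$, so they are equal. Thus $X$ maps into $\Omega$ and $X_\zeta=\rho(X_3)\xi$. Where $\xi\ne0$, it is a conformal immersion with normal $N$, and by Step 1 it is a $k$-surface.

This proves (a), apart from the assertion about the zeros of $\xi$.

### Step 4. From the surface to the Gauss map

Let $X:U\to\Omega$ be a conformally parametrized $k$-surface. The vector $\xi=X_\zeta/\rho(X_3)$ is null, is nowhere zero, and satisfies $(\star)$. Put
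$$q=\tfrac14(\xi_1-i\xi_2),\qquad G=\frac{\xi_3}{4q}.$$
At a zero of $q$ we have $\xi_3=0$ and $\xi_1+i\xi_2\ne0$. Near such a point, the equivalent formula $1/G=-\xi_3/(\xi_1+i\xi_2)$ extends $G$ smoothly, with value $\infty$ at the point.

Where $G$ is finite, $q\ne0$, and nullity gives $\xi_1+i\xi_2=-4qG^2$. So $\xi=2qP$, and (8) holds by Step 2. In particular, (3) and (4) hold on $U^*$.

Finally, $(\log|\rho(X_3)|)_\zeta=c\,\xi_3$. With $p=X(\zeta_0)$, this gives $\rho(X_3)=\rho(p_3)\Gamma$. Integrating $X_\zeta=\rho(X_3)\xi$ now gives (5).

This proves the first assertion of (b), once we know that $U^*$ is dense.

### Step 5. The exceptional points

The remaining assertions follow from the classical similarity principle of Carleman, Bers and Vekua [V, Chapter III]. We include its short standard proof.

**Lemma.** *If $f$ is $C^1$ and $|f_{\bar\zeta}|\le C|f|$ on a disc, then $f=e^wh$ with $w$ continuous and $h$ holomorphic. So either $f\equiv0$, or its zeros are isolated and of finite order.*

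*Proof.* Put $a=f_{\bar\zeta}/f$ at the points of the disc where $f\ne0$, and $a=0$ elsewhere in $\mathbb C$. Then $a$ is bounded with compact support, so $w=a*\frac1{\pi\zeta}$ is continuous. By the Cauchy–Pompeiu formula, the mollifications satisfy $(w_\varepsilon)_{\bar\zeta}=a_\varepsilon$. On the disc, $fe^{-w_\varepsilon}\to fe^{-w}$ locally uniformly, while
$$(fe^{-w_\varepsilon})_{\bar\zeta}=(a-a_\varepsilon)fe^{-w_\varepsilon}\to0\quad\text{in }L^1_{\rm loc}.$$
By the theorems of Green and Morera, $fe^{-w}$ is holomorphic. ∎

*Zeros of $\xi$ in (a).* On $U^*$ we have
$$|\xi|=2\sqrt2\,|q|(1+|G|^2),\qquad \xi_1-i\xi_2=4q,\qquad \xi_1+i\xi_2=-4qG^2.$$
So near any point of $U$, one of the two functions $f=\xi_1\mp i\xi_2$ satisfies $|\xi|\le C|f|$. Equation $(\star)$ then gives $|f_{\bar\zeta}|\le C'|f|$ locally. By the Lemma, the interior of $\{\xi=0\}$ is closed in $U$. It is therefore empty, since $\xi\not\equiv0$. By the Lemma again, the zeros are isolated and of finite order.

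*Density of $U^*$ in (b).* If $U^*$ is not dense, then on some disc either $G\equiv\infty$ or $|G|\equiv1$. The first case gives a piece of a horizontal plane, which violates (1).

In the second case, $G$ is holomorphic on the disc by (8), so it is a constant $G_0$ with $|G_0|=1$. Near any point of $U$ where $G=G_0$, (8) gives
$$|(G-G_0)_{\bar\zeta}|=|q|\,\big||G_0|^4-|G|^4\big|\le C|G-G_0|.$$
By the Lemma, the interior of $\{G=G_0\}$ is closed, so it is all of $U$. Then $N$ is constant and horizontal, and $X(U)$ lies in a vertical plane, contrary to hypothesis.

*Connected surfaces.* Cover the surface by isothermal discs. We have just seen that if an open part of such a disc lies in a vertical plane, then the whole disc does. By connectedness, the whole surface then lies in that plane. Otherwise, the first assertion of (b) applies to every disc. This completes the proof of the Theorem. ∎

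## 4. Remarks on the statement

**1. Smoothness of $\xi$ loses no generality.** If (5) defines a smooth map into $\Omega$, then $\xi=X_\zeta/\rho(X_3)$ is smooth. Merely clearing denominators in (3) would not suffice. For $k=-1$, the function $G=\tan u$ solves the cleared equation, but $\xi_3=\tan2u$ has a pole at $u=\pi/4$.

**2. Branch points do occur.** Since $\partial_v=i\partial_u-2i\partial_{\bar\zeta}$, the system (8) is in Cauchy–Kovalevskaya form for the real and imaginary parts of $G$ and $q$. The data $G(u,0)=0$ and $q(u,0)=u$ give a non-holomorphic solution of (3) near $0$ with $\xi(0)=0$. So "conformal" in [MM] must allow isolated branch points, in agreement with Lemma 2.3 there.

**3. The sign of the normal.** In [MM], the first two entries of $N$ are printed with the opposite sign. That vector is the normal of $X$ rotated by $\pi$ about the vertical axis, which is again a $k$-surface. For the integral formula as printed, (2) is correct. For example, $k=1$ and $G=\tanh u$ give the grim reaper cylinder, with
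$$X_u=2(\operatorname{sech}2u,\ 0,\ \tanh2u),\qquad N=(-\tanh2u,\ 0,\ \operatorname{sech}2u).$$

**4. The half-space.** For $k\ne1$ we have $X_3=p_3\Gamma$, so $X$ lies in the upper half-space exactly when $p_3>0$. For $0<k<1$, the value $p_3=\frac{2k}{k-1}$ used in [MM] is negative. Replacing $p$ by $-p$ replaces $X$ by $-X$ and corrects this.

## References

[Ke] K. Kenmotsu, *Weierstrass formula for surfaces of prescribed mean curvature*, Math. Ann. 245 (1979), 89–99.

[Ko] M. Kokubu, *Weierstrass representation for minimal surfaces in hyperbolic space*, Tôhoku Math. J. 49 (1997), 367–377.

[L] H. Lee, *The $\mathcal H$-flow translating solitons in $\mathbb R^3$ and $\mathbb R^4$*, arXiv:1204.0243.

[MM] A. Martínez and A. L. Martínez-Triviño, *A Weierstrass type representation for translating solitons and singular minimal surfaces*, arXiv:2201.01192. Numbering and remarks refer to the arXiv version.

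[MM2] A. Martínez and A. L. Martínez-Triviño, *Geometry of $[\varphi,\vec e_3]$-minimal surfaces in $\mathbb R^3$*, arXiv:2205.09467.

[MMS] A. Martínez, A. L. Martínez-Triviño and J. P. dos Santos, *Stationary surfaces of height-dependent weighted area functionals in $\mathbb R^3$ and $\mathbb L^3$*, arXiv:2405.12911.

[V] I. N. Vekua, *Generalized Analytic Functions*, Pergamon Press, 1962.
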